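\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{Tilting Bundles on Toric Fano Fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each of the $866$ smooth toric Fano fivefolds has a tilting bundle. The bundles are transported along projective bundles, blowups and at most two rounds of flips, with control of their splitting types on the curves that are flipped. The proof uses neither the classification of the fivefolds nor a computer. The summands may have rank greater than one.
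\end{abstract}

\maketitle

\section{Introduction}

\noindent A vector bundle $T$ on a smooth projective variety $X$ is a \emph{tilting bundle} if it generates $\Dcal^b(X)$ and $\Ext^{>0}(T,T)=0$. Such a bundle identifies $\Dcal^b(X)$ with the derived category of modules over the finite-dimensional algebra $\End(T)$. The first example is Be\u\i linson's bundle on projective space \cite{Bei}.

For smooth toric Fano varieties, existence has been established one dimension at a time. King \cite{King} treated the surfaces, Uehara \cite{Ueh} the threefolds and Prabhu-Naik \cite{PN} the $124$ fourfolds, in each case by a full strong exceptional collection of line bundles. There are $866$ fivefolds \cite{KN}, and Anderson \cite{And} found such a collection on $300$ of them. The results of Costa--Di Rocco--Mir\'o-Roig \cite{CDM} apply to those that are toric fibre bundles. Our main theorem covers all of them.

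\begin{theorem}\label{thm:intro}
Every smooth toric Fano variety of dimension at most five has a tilting bundle.
\end{theorem}

\noindent We do not prove that the summands can be chosen to be line bundles, or even exceptional, so the line bundle form of the problem is not settled here in dimension five. That form fails for some smooth toric Fano varieties of large dimension, by Efimov \cite{Efi}. Kawamata's full exceptional collections \cite{Kaw} exist in every dimension, but need not be strong.

The closest earlier work on bundles of higher rank is that of Hille--Perling \cite{HP} on rational surfaces, and the recent theorem of Bakhtary \cite{Bak} that a smooth blowup has a tilting bundle whenever its base and its centre do. Blowups and projective bundles do not suffice for our purpose: already the del Pezzo fourfold $V^4$ has only small elementary contractions. We therefore also pass through flips whose flipped fibres are projective lines. A tilting bundle can be carried across such a flip if its restrictions to these lines have only the summands $\Ocal$ and $\Ocal(-1)$, a condition familiar from Van den Bergh \cite{VdB}. Section \ref{sec:balanced} keeps track of this condition. It does so on reducible curves too, because the curves of one flip can meet the locus of the next. As in \cite{Bak}, the bundles are obtained by the gluing of Liu--Vit\'oria--Yang \cite{LVY} and shown to be locally free by two cohomological bounds.

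The main work is to find a suitable sequence of modifications for every fivefold. We start from a shortest relation $x_1+\dots+x_k=0$ among the ray generators and use one of two methods. For $k=3$, the first method pushes in a facet of the anticanonical polytope. It produces two rounds of flips, whose interaction we determine. For $k=2$, the second method refines a construction of Casagrande \cite{Cas2}. It reduces the problem to a class of nodal toric Fano fourfolds, and the same reduction can be repeated within this class. For $k\geq4$ no flips are needed. In dimension six the flipped fibres can be planes, which our arguments do not cover.

\subsection*{Notation}
The ground field is $\mathbb{C}$. Functors between derived categories are derived, and $\Dcal^{\leq a}$ refers to the standard t-structure.

\section{Background}

\subsection{Toric Geometry}
Let $M$ and $N$ be dual lattices. The \emph{generators} of a fan in $N_\RR$ are the primitive vectors $v$ on its rays, and $D_v$ is the divisor of $v$. A polytope $\Delta\subset M_\RR$ is \emph{smooth} if its normal fan is smooth. We use the same letter for a face of $\Delta$ and for its toric variety. Let $\ell_v\geq0$ be the lattice distance from the facet with inner normal $v$, which we call the facet $v$. At a smooth vertex the primitive edge directions form the basis dual to the generators of the normal cone, and we say that the edge dual to $v$ \emph{leaves} $v$.

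The \emph{degree} of a relation $\sum n_vv=0$ is the constant $\sum n_v\ell_v$. Primitive relations have positive degree, and the degree of a wall relation is the lattice length of the corresponding edge. A primitive relation of the form $x_1+\dots+x_k=0$ is called \emph{centred}. In this case the span of the $x_i$ is a union of cones, and it contains no other generator. The next lemma is well known; compare \cite{Bat,CFH}.

\begin{lemma}\label{lem:width}
Let $\Delta$ be a smooth lattice polytope. Among the non-zero relations with non-negative integer coefficients, any one of least degree is centred. If $\Delta$ has width $\delta$ with respect to some non-zero $u\in N$, then there is a centred relation of degree at most $\delta$.
\end{lemma}

\begin{proof}
The support of a relation contains a primitive collection. Subtracting the corresponding primitive relation from a non-negative relation of least degree leaves a non-negative relation of smaller degree, which must be zero. For the second claim, write $u$ and $-u$ in terms of the cones containing them. The sum is a non-negative relation of degree $\delta$.
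\end{proof}

We use two further facts. First, a smooth complete toric variety with pairwise disjoint primitive collections is an iterated projective bundle; this includes Picard number at most two \cite{Bat,Kle}. Second, on a smooth toric Fano variety a primitive relation of anticanonical degree one is extremal \cite[\S4]{Cas1}. By \cite[Theorem 2.4]{Reid} this gives:

\begin{lemma}\label{lem:extremal}
Let $v_1+\dots+v_s=\sum c_jw_j$ be a primitive relation of anticanonical degree one on a smooth toric Fano variety. If a cone contains every $w_j$ and no $v_i$, then together with any $s-1$ of the $v_i$ it spans a cone of the fan.
\end{lemma}

Suppose that the generators of a smooth projective toric variety $X$ satisfy
\begin{equation}\label{eq:circuit}
y_0+\dots+y_p=z_1+\dots+z_q,\qquad p,q\geq1.
\end{equation}
Suppose also that the maximal cones containing all the $z_j$ fall into groups of $p+1$, each group being spanned by a fixed cone $\tau$, the $z_j$, and all but one of the $y_i$. The \emph{modification along} \eqref{eq:circuit} replaces each group by the $q$ cones spanned by $\tau$, the $y_i$, and all but one of the $z_j$. Its \emph{locus} $D_{z_1}\cap\dots\cap D_{z_q}$ is a $\PP^p$-bundle over a smooth projective toric variety, the \emph{centre}. For $q=1$ the modification is a smooth blowdown. For $q=2$ the locus is replaced by a $\PP^1$-bundle over the centre, whose fibres are the \emph{flipped curves}.

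A \emph{$\PP^1$-flip} $X\dashrightarrow X^+$ consists of finitely many modifications with $q=2$, the same $p$, and disjoint loci, such that $X^+$ is projective. We allow $p=1$, and we allow the identity.

\subsection{Tilting Objects and Gluing}
The following construction is a special case of \cite{LVY}; see also \cite{HP,Bak}.

\begin{lemma}\label{lem:glue}
Let $X$ be smooth and projective, with a semiorthogonal decomposition $\Dcal^b(X)=\langle\Acal_r,\dots,\Acal_0\rangle$. Let $E_j\in\Dcal^{\leq0}$ be a classical generator of $\Acal_j$ with $\Ext^{>0}(E_j,E_j)=0$. Then $\Dcal^b(X)$ has a classical generator $T$ which is an iterated extension of objects $E_j[s]$ with $s\geq0$, and which satisfies
\begin{equation}\label{eq:glue}
H^{>0}(X,T^\vee\otimes E_j)=0\quad\text{for all }j.
\end{equation}
If $T^\vee\in\Dcal^{\leq0}$, then $T$ is a tilting bundle.
\end{lemma}

\begin{proof}
Start from $G=E_i$, so that $\Ext^{>0}(G,E_j)=0$ for $j\geq i$, and treat $j=i-1,\dots,0$ in turn. If $s>0$ is maximal with $\Ext^s(G,E_j)\neq0$, replace $G$ by the fibre of the map $G\to E_j^{\oplus n}[s]$ given by a basis of this group. Afterwards $\Ext^{\geq s}(G,E_j)=0$, and the groups $\Ext^*(G,E_l)$ with $l>j$ are unchanged. After finitely many steps we reach an object $T_i$ with $\Ext^{>0}(T_i,E_j)=0$ for all $j$. It differs from $E_i$ by objects of $\Acal_{i-1},\dots,\Acal_0$, so $T=\bigoplus T_i$ generates. The two stated properties give $\Ext^{>0}(T,T)=0$ and $T\in\Dcal^{\leq0}$. If also $T^\vee\in\Dcal^{\leq0}$, then all derived fibres of $T$ lie in degree zero, so $T$ is a vector bundle.
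\end{proof}

\begin{lemma}\label{lem:detect}
Let $T$ be a tilting bundle on $X$, and let $G\in\Dcal^b(X)$ satisfy $H^{>0}(X,G\otimes T)=0$. Then $G\in\Dcal^{\leq0}$, and some morphism $(T^\vee)^{\oplus n}\to G$ is surjective on $\mathcal{H}^0$.
\end{lemma}

\begin{proof}
The bundle $T^\vee$ is tilting. Under the equivalence it defines, $G$ corresponds to a bounded complex of projective modules in non-positive degrees.
\end{proof}

\section{Balanced Tilting Bundles}\label{sec:balanced}

\noindent In this section $X$ is a smooth projective toric variety.

\begin{definition}
A \emph{chain} in $X$ is a morphism $\gamma\colon C\to X$ from a connected nodal curve of arithmetic genus zero which maps each component either to a fixed point or isomorphically onto an invariant curve. A vector bundle $T$ is \emph{balanced} on $\gamma$ if $H^1(C,\gamma^*T)=0$ and $\gamma^*T^\vee$ is nef on every component.
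\end{definition}

\noindent On a single invariant curve this means that $T$ splits into copies of $\Ocal$ and $\Ocal(-1)$.

\subsection{Projective Bundles and Blowups}
Let $f\colon X\to B$ be a toric projective bundle, or the blowup of a smooth projective toric variety along an invariant subvariety. An invariant curve of $X$ is either a line in a fibre or is mapped isomorphically onto its image. Hence $f$ takes chains to chains. Distinct non-contracted invariant curves through a fixed point have distinct images.

Without the chains, the blowup case of the next proposition is due to Bakhtary \cite[Theorem 1.1]{Bak}.

\begin{proposition}\label{prop:blowup}
Let $f$ be as above, and in the blowup case assume that the centre has a tilting bundle. Let $\Gamma$ be a finite set of chains in $X$, each with at most one component mapped onto a curve contracted by $f$. If $B$ has a tilting bundle $T_B$ balanced on $f\gamma$ for all $\gamma\in\Gamma$, then $X$ has a tilting bundle balanced on all $\gamma\in\Gamma$.
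\end{proposition}

\begin{proof}
For a blowup let $Z$ be the centre and $i\colon D\to X$ the exceptional divisor, and put $\Ocal(1)=\Ocal(-D)$. For a projective bundle put $Z=B$ and $D=X$. In both cases $\pi\colon D\to Z$ is a $\PP^r$-bundle. Choose a tilting bundle $T_Z$, twisted so as to be nef on every invariant curve of $Z$. Apply Lemma \ref{lem:glue} to Orlov's decomposition \cite{Orl}, with
\[
E_0=f^*T_B,\qquad E_j=i_*\big(\pi^*T_Z\otimes\Ocal(-j)\big)[j-1]\quad(1\leq j\leq r),
\]
and put $G=T^\vee$.

By \eqref{eq:glue} and Lemma \ref{lem:detect}, we have $f_*G\in\Dcal^{\leq0}$ and $\pi_*(i^*G(-j))\in\Dcal^{\leq j-1}$. It follows that
\[
f_*(G(-j))\in\Dcal^{\leq j-1}\qquad(1\leq j\leq r);
\]
for a blowup, use the triangles $G(1-j)\to G(-j)\to i_*i^*G(-j)$. Locally on $B$ there is a closed immersion $\iota\colon X\to B\times\PP^r$ compatible with $\Ocal(1)$. Be\u\i linson's resolution writes the cone of $f_*G\boxtimes\Ocal\to\iota_*G$ as an iterated extension of the objects $f_*(G(-j))\boxtimes\Omega^j(j)[j]$ with $1\leq j\leq r$. These lie in $\Dcal^{\leq-1}$. Thus $G\in\Dcal^{\leq0}$, so $T$ is a tilting bundle, and $f^*f_*G\to G$ is surjective on $\mathcal{H}^0$. By Lemma \ref{lem:detect}, $G$ is a quotient of a sum of copies of $f^*T_B^\vee$. Hence $\gamma^*G$ is nef for $\gamma\in\Gamma$.

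It remains to check that $H^{>0}(C,\gamma^*E_j)=0$ for all $j$. For $j=0$ this is assumed, and for $j\geq2$ it holds because $E_j\in\Dcal^{\leq-1}$. Up to a sheaf of finite length, $\mathcal{H}^0(\gamma^*E_1)$ is a vector bundle on the union of the components mapped into $D$. It is nef on all of them but at most one, where it is a sum of copies of $\Ocal(-1)$. Removing the nef components one leaf at a time shows that its $H^1$ vanishes.
\end{proof}

\begin{definition}
A \emph{tower} for $X$ is a sequence $X=X_0\to\dots\to X_l=\mathrm{pt}$ of toric projective bundles and toric blowups whose centres have tilting bundles. It \emph{separates} a chain if at most one component of the chain becomes constant at each step.
\end{definition}

\noindent A single invariant curve is always separated, so induction gives:

\begin{corollary}\label{cor:tower}
If $X$ has a tower, then it has a tilting bundle which is balanced on all invariant curves and on any given finite set of chains separated by the tower.
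\end{corollary}

\noindent Every $X$ of dimension at most two has a tower. For a surface other than $\PP^2$ we choose one through a Hirzebruch surface and its ruling, so that the fibres of each step have dimension at most one.

\subsection{Flips}
Let $X\dashrightarrow X^+$ be a $\PP^1$-flip with locus $i\colon P\to X$ and centre $\pi\colon P\to Z$. Let $g\colon W\to X$ be the blowup of $P$, and $g^+\colon W\to X^+$ the other contraction. An invariant curve $C\not\subset P$ is a coordinate axis at each point of $C\cap P$. So $g^{-1}(C)$ is a reduced nodal curve, made of the strict transform of $C$ and one line over each such point. Its map to $X^+$ is a chain, which we call the \emph{transform} of $C$.

\begin{proposition}\label{prop:flip}
Assume that the components of $Z$ have tilting bundles, and let $T^+$ be a tilting bundle on $X^+$ balanced on the invariant flipped curves. Then $X$ has a tilting bundle which is balanced on every invariant curve $C\not\subset P$ on whose transform $T^+$ is balanced.
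\end{proposition}

\begin{proof}
Being rigid, $T^+$ is isomorphic to its translates by the torus. The points of $Z$ over which it is not balanced form a closed invariant set without fixed points. Thus $T^+$ is balanced on all flipped curves.

Put $\Phi=g_*g^{+*}$. By \cite[Theorem 3.6]{BO} and \cite[Theorem A]{BFR}, the functors $\Phi$ and $\Phi_j=i_*(\pi^*(-)\otimes\Ocal_\pi(-j))$ for $1\leq j\leq p-1$ are fully faithful, and
\[
\Dcal^b(X)=\langle\Phi_{p-1}\Dcal^b(Z),\dots,\Phi_1\Dcal^b(Z),\Phi\Dcal^b(X^+)\rangle .
\]
(Connectedness of $Z$ plays no role in their proofs.) Let $E_0=\Phi(T^+)$ and $E_j=\Phi_j(T_Z)$, with $T_Z$ tilting. The non-trivial fibres of $g$ map isomorphically onto flipped curves, on which $T^+$ has no $H^1$, so $E_0\in\Dcal^{\leq0}$. Let $T$ be given by Lemma \ref{lem:glue}, and put $G=T^\vee$ and $G^+=g^+_*g^*G$. By \eqref{eq:glue} and Lemma \ref{lem:detect},
\begin{equation}\label{eq:flipbounds}
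G^+\in\Dcal^{\leq0},\qquad \pi_*(i^*G(-j))\in\Dcal^{\leq0}\quad(1\leq j\leq p-1),
\end{equation}
and there is a map $\alpha\colon(T^{+\vee})^{\oplus n}\to G^+$ which is surjective on $\mathcal{H}^0$.

Let $f\colon X\to X_0\leftarrow X^+\colon f^+$ be the contractions. We work over an invariant affine open set $U\subset X_0$ meeting one component of $Z$, and put $\Ocal_X(1)=\Ocal_X(-D_{z_1})$. We have $\Phi(\Ocal(-jD_{z_1}))=\Ocal_X(j)$ for $j=0,1$, whence
\[
f_*(G(j))=f^+_*\big(G^+(-jD_{z_1})\big)\qquad(j=0,1).
\]
On each flipped curve, $T^{+\vee}(-jD_{z_1})$ has degrees at least $-1$ and the conormal bundle is nef. By the theorem on formal functions, $R^1f^+_*$ of this bundle vanishes. As $f^+$ has fibres of dimension at most one, the map $\alpha$ gives $f_*(G(j))\in\Dcal^{\leq0}$ for $j=0,1$. The Koszul complex
\[
0\to\Ocal_X(2)\to\Ocal_X(1)^{\oplus2}\to\Ocal_X\to\Ocal_P\to0
\]
and \eqref{eq:flipbounds} extend this to the $p+1$ values $1-p\leq j\leq1$. The bundle $\Ocal_X(1)$ embeds $f^{-1}(U)$ in $U\times\PP^p$, so Be\u\i linson's resolution gives $G\in\Dcal^{\leq0}$ there. Away from $P$ we have $G=G^+$. Hence $T$ is a tilting bundle.

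Let $C$ be as in the statement. Since $g^{-1}(C)$ has the expected dimension, base change gives $H^{>0}(C,E_0|_C)=H^{>0}(g^{-1}(C),g^{+*}T^+)=0$. For $j\geq1$ the object $E_j|_C\in\Dcal^{\leq0}$ has finite support. Therefore $H^1(C,T|_C)=0$. Finally, $\alpha$ is adjoint to a map $g^{+*}(T^{+\vee})^{\oplus n}\to g^*G$ which is surjective off the exceptional divisor. On the strict transform of $C$ it is a generically surjective map from a nef bundle, so $G|_C$ is nef.
\end{proof}

\section{Birational Reduction: Moving a Facet (Method 1)}

\noindent The construction of this section is the toric case of variation of quotients by $\mathbb{C}^*$ \cite{Tha}. We use the term \emph{equalized} as in \cite{ORSW}.

\subsection{Cuts}
Let $\Delta$ be a smooth rational polytope with variety $Y$, and let $x_1+\dots+x_k=0$ be a centred relation of degree $\delta$. Write $a_i=\ell_{x_i}$, so that $\sum a_i=\delta$, and call $a_1$ the \emph{height}. The bottom of $\Delta$ is the facet $x_1$, and the top is the face $S=\{a_2=\dots=a_k=0\}$. The \emph{weight} of a primitive edge direction $e$ is $\langle e,x_1\rangle$. We call $x_1$ \emph{equalized} if all weights lie in $\{0,\pm1\}$. Edges that meet the top or the bottom always have such weights. Hence every $x_i$ is equalized when $\Delta$ is a lattice polytope and $\delta\leq3$.

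Let $x_1$ be equalized. At a vertex of height strictly between $0$ and $\delta$, some generators of the normal cone satisfy
\begin{equation}\label{eq:critical}
x_1+y_1+\dots+y_p=z_1+\dots+z_q,\qquad p,q\geq1.
\end{equation}
The edges leaving the $y_i$ descend, and those leaving the $z_j$ ascend. The other edges span a horizontal face of codimension $p+q$, called a \emph{critical face of type $(p,q)$}.

If $t$ is not the height of a vertex, let $Y_t$ be the variety of $\Delta\cap\{a_1\geq t\}$. Its maximal cones are the normal cones of the vertices above $t$, and the cones spanned by $x_1$ and the normal cone of an edge crossing height $t$. So $Y_t$ is smooth. It equals $Y$ for small $t>0$, and it is a $\PP^{k-1}$-bundle over $S$ for $t$ close to $\delta$.

\begin{lemma}\label{lem:cut}
Let $0<t<t'<\delta$ be as above, and assume that no non-horizontal edge lies in the strip $t<a_1<t'$. Assume that the critical faces in the strip have $q\leq2$, and that those with $q=2$ have the same type. Then there is a diagram $Y_t\dashrightarrow\widehat Y\to Y_{t'}$. The first map is a $\PP^1$-flip whose centres are the faces with $q=2$. The second is a sequence of blowups whose centres are the faces with $q=1$.
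\end{lemma}

\begin{proof}
A critical face $Z$ is the top of the face cut out by its facets $z_1,\dots,z_q$. By assumption, the latter face has no vertex above $t$ outside $Z$. Its fixed points in $Y_t$ therefore correspond to the vertices of $Z$ and the edges descending from them. In $Y_{t'}$ these are replaced by the ascending edges, which is the modification along \eqref{eq:critical}. Different critical faces give disjoint loci, so the flips can be performed first. The variety $\widehat Y$ is projective because it is a blowup of $Y_{t'}$.
\end{proof}

\subsection{Threefolds of Small Width}
The threefolds that occur inside a Fano fivefold need not be Fano. We deal with them as follows. A \emph{special pair} on a polarised toric threefold is the union of two distinct invariant curves of degree one through a common point, at least one of which has normal bundle $\Ocal(-1)^{\oplus2}$.

\begin{proposition}\label{prop:threefold}
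Let $\Delta$ be a smooth lattice polytope of dimension three, with a centred relation of $k$ terms and degree $\delta\leq3$.
\begin{itemize}
\item[(i)] If $\delta\leq2$, then $Y$ has a tilting bundle.
\item[(ii)] If $\delta=1$ or $k\geq3$, then $Y$ has a tower that separates all special pairs.
\end{itemize}
\end{proposition}

\begin{proof}
(i) All critical faces have height one and $p+q\leq3$. Apply Lemma \ref{lem:cut}, Corollary \ref{cor:tower} and Proposition \ref{prop:flip}.

(ii) If $k=4$ then $Y=\PP^3$, which has no special pairs. If $\delta=1$ then $Y$ is a projective bundle over $S$. Let $k=3$, and suppose that $x_1=z_1+z_2-y_1$ at a critical vertex. Since $x_2$ and $x_3$ are equalized, each term of $-x_1$ occurs in exactly one of them. Say $y_1$ does not occur in $x_2$. Then $x_1+x_3=-x_2$ lies in the cone spanned by $z_1,z_2$, which forces $x_1\in\{z_1,z_2\}$, a contradiction. So all critical faces have $q=1$, and Lemma \ref{lem:cut} gives a tower.

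Let $F$ be the two-dimensional face spanned by a special pair. It contains a $(-1)$-curve, so it is not a triangle. Suppose that both curves are contracted at the same step. Just before this step their images are two distinct lines, so the image of $F$ is a plane in a fibre.

If $\delta=1$, this cannot be the first step. Hence $S\cong F$ is a surface other than $\PP^2$, and no step of its tower has a plane as a fibre.

If $k=3$, the plane is a triangle $F\cap\{a_1\geq t\}$ whose apex is the unique highest vertex of $F$. The only edges of $F$ not yet contracted are the two at the apex and a horizontal bottom edge. Suppose the pair consists of the edges at the apex, with directions $e,e'$ of weight $-1$. Then the edge of $F$ following the $(-1)$-curve has direction $e+e'$, of weight $-2$, which is impossible. Otherwise an edge of length one joins the apex to the bottom edge. Then $F$ is a triangle, which is again impossible.
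\end{proof}

\section{Birational Reduction: Opposite Vertices (Method 2)}

\subsection{Admissible Polytopes}
From now on $Q\subset N_\RR$ is a reflexive polytope of dimension $d\leq5$ and $\Delta$ is its dual, so that $\ell_v=\langle-,v\rangle+1$ for each vertex $v$ of $Q$. A \emph{square} is a face of $Q$ with four vertices satisfying $y_1+y_2=z_1+z_2$.

\begin{definition}\label{def:admissible}
The polytope $Q$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] The vertices of each facet form a basis of $N$, with one permitted exception when $d\in\{3,4\}$. A facet may consist of a square and, if $d=4$, one more vertex $w$, such that deleting a vertex of the square leaves a basis. The dual vertex of $\Delta$ is then called \emph{singular}.
\item[(A2)] At a singular vertex, the four edges of $\Delta$ that are not dual to the square have length at least two.
\end{itemize}
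\end{definition}

We call these four edges \emph{long}. The direction of a long edge takes the value $1$ on the two ends of one side of the square, and $0$ on the other vertices of the facet. For $d=4$ there is a fifth, \emph{singular} edge, which is dual to the square and joins two singular vertices. We shall often use (A2) in the following form: \emph{a non-singular edge of length one has smooth endpoints}.

A \emph{resolution} of $Q$ is a smooth projective toric variety obtained from the face fan by choosing a diagonal in each square. Resolutions exist, by taking a regular triangulation. The \emph{exceptional curves} are the invariant curves of anticanonical degree zero, one for each singular vertex. A choice of diagonals is projective as soon as some divisor is positive on all its exceptional curves. A smooth toric Fano variety is the only resolution of its polytope, which is admissible.

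Put $\varphi(u)=-\min_\Delta\langle-,u\rangle$. The lattice points with $\varphi=1$ are the vertices of $Q$. Vertices $v_1,\dots,v_s$ satisfy $\varphi(\sum v_i)\leq s$, with equality exactly when they lie on a common facet.

\subsection{Method 2}
For smooth Fano varieties the diagram below goes back to Casagrande \cite{Cas2}. We need in addition that admissibility is inherited, and that the base can be any resolution.

\begin{proposition}\label{prop:opposite}
Let $Q$ be admissible of dimension $d\geq3$, with vertices $x$ and $-x$. Then its image $Q'$ in $N_\RR/\RR x$ is admissible. For every resolution $Y'$ of $Q'$ there is a resolution $Y$ of $Q$ and a diagram
\[
Y\dashrightarrow\widehat Y\longrightarrow\overline Y\longrightarrow Y'
\]
consisting of a $\PP^1$-flip, a sequence of blowups along smooth toric Fano varieties of dimension $d-2$, and a $\PP^1$-bundle. The flip has centres of dimension $d-4$ and is trivial for $d=3$. Its locus misses the exceptional curves of $Y$, and its invariant flipped curves map isomorphically onto exceptional curves of $Y'$.
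\end{proposition}

\begin{proof}
Measure height by $\langle-,x\rangle\in[-1,1]$. Every non-horizontal edge of $\Delta$ meets the top or bottom facet, so it has weight $\pm1$. At a singular vertex of height $0$ the long edges would be horizontal, and one could not both ascend and descend. So vertices of height $0$ are smooth. At such a vertex we have
\begin{equation}\label{eq:level0}
x+y_1+\dots+y_p=z_1+\dots+z_p,\qquad p\in\{1,2\},\quad 2p\leq d,
\end{equation}
the two counts being equal because the vertex pairs to $0$ with $x$. Its non-horizontal edges have length one, so their other ends are smooth too.

\emph{Step 1: admissibility.} The dual of $Q'$ is $\Delta'=\Delta\cap x^\perp$. Its vertices are lattice points of two kinds.
\begin{itemize}
\item[(a)] The midpoint of an edge from bottom to top. The normal cone is an isomorphic image of that of the edge. It is smooth unless the edge is singular.
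\item[(b)] A vertex of $\Delta$ of height $0$. By \eqref{eq:level0} the normal cone is smooth if $p=1$, and is of the singular form in (A1) if $p=2$.
\end{itemize}
Thus $Q'$ is reflexive and satisfies (A1).

At a singular vertex of kind (a), each edge of $\Delta'$ is the middle section of a two-dimensional face through the singular edge. This face has long horizontal edges at the top and the bottom, so the section has length at least two.

At a vertex of kind (b), let $G$ be the face spanned by one ascending and one descending edge. Choose lattice coordinates on $G$ in which the vertex is $(0,0)$ and these edges end at $(0,1)$ and $(1,-1)$. The two ends are smooth vertices of the top and bottom facets, so the next edges of $G$ are horizontal. Hence $G$ contains $(1,1)$ and $(2,-1)$. Its middle section has integral length at least $3/2$, and so at least two. This proves (A2).

If $p=1$, the critical face is a facet of $\Delta'$, and we have just shown that all edges leaving it have length at least two. The parallel section of $\Delta'$ through the origin therefore has the same normal fan. This section is the anticanonical polytope of the face, so the face is Fano.

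\emph{Step 2: the resolution $Y$.} In a square containing $x$ or $-x$, choose the diagonal through that vertex. Any other square is dual to a singular edge from bottom to top, and there we choose the diagonal used by $Y'$. The divisor $-D_x-D_{-x}$ has degree one on the exceptional curves of the first sort and degree zero on those of the second. An ample divisor on $Y'$, pulled back along the rational map $Y\dashrightarrow Y'$, is positive on those of the second sort. A suitable combination shows that $Y$ is projective.

\emph{Step 3: the modifications.} The maximal cones of $Y$ are partitioned according to the vertices of $\Delta'$. For a vertex of kind (a) they come in pairs $\langle\tau,x\rangle$, $\langle\tau,-x\rangle$, where $\tau$ lifts a maximal cone of $Y'$. For a vertex of kind (b) with normal cone $\sigma$ in $\Delta$, they are
\[
\sigma,\qquad\langle\sigma\setminus y_i,x\rangle,\qquad\langle\sigma\setminus z_j,-x\rangle .
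\]
As in Lemma \ref{lem:cut}, modification along \eqref{eq:level0} turns these into the pairs $\langle\sigma\setminus z_j,\pm x\rangle$. Modification along $-x+\sum z_j=\sum y_i$ turns them instead into the pairs $\langle\sigma\setminus y_i,\pm x\rangle$. For each critical face with $p=2$, use the flip that produces the diagonal chosen by $Y'$. Then, for each critical face with $p=1$, use either blowdown. The loci are disjoint, and the result is a $\PP^1$-bundle $\overline Y$ over $Y'$. The invariant flipped curves lie over the walls through the chosen diagonals, which are exceptional curves of $Y'$. The fixed points in the locus of the flip come from smooth vertices of $\Delta$, so the locus misses the exceptional curves of $Y$.
\end{proof}

\begin{example}
Let $Q$ be the smooth Fano polytope of dimension five with vertices $\pm e_1,\dots,\pm e_4$, $e_5$, $u=-e_1-\dots-e_4$ and $v=e_1+e_2+e_3-e_5$. For $x=e_4$ there are three critical faces, with relations $e_4+u+e_i=(-e_j)+(-e_l)$ for $\{i,j,l\}=\{1,2,3\}$. So $Q'$ has three squares. Projecting $Q'$ along $e_1$ requires a second flip, coming from the relation $e_1+e_2+e_3=e_5+v$.
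\end{example}

\section{Nodal Threefolds and Fourfolds}

\noindent We first record two lemmas on polytopes to which Method 2 does not apply.

\begin{lemma}\label{lem:neighbour}
Let $Q$ be admissible without opposite vertices. If vertices $v$ and $c$ lie on no common facet, then $v+c$ is a vertex on a common facet with $c$.
\end{lemma}

\begin{proof}
We have $\varphi(v+c)=1$, so $v+c$ is a vertex. If it shared no facet with $c$, then $v$, $v+c$ and $v+2c$ would be three collinear vertices.
\end{proof}

\begin{lemma}\label{lem:hyperplane}
Let $Q$ be admissible without opposite vertices, and let $H$ be a hyperplane which is a union of cones of a resolution. Assume that $H$ contains no square and no wall of an exceptional curve. Then exactly two vertices of $Q$ lie outside $H$.
\end{lemma}

\begin{proof}
Let $u_+$ and $u_-$ complete a wall in $H$ to maximal cones. Then $c=u_++u_-$ is a non-zero element of $H$, so $u_+$ and $u_-$ do not span a cone. If $\varphi(c)=2$, they form the unused diagonal of a square. The other diagonal lies in $H$ and extends to an exceptional wall in $H$, which is excluded. Thus $c$ is a vertex, and $\ell_{u_+}+\ell_{u_-}=1$ on the facet $c$ of $\Delta$.

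Any wall $\tau\subset H$ through $c$ gives a non-singular edge of this facet along which $\ell_{u_+}$ varies. The edge therefore has length one, and its endpoints are smooth with normal cones $\langle\tau,u_\pm\rangle$. These cones cover a neighbourhood of $c$. By Lemma \ref{lem:neighbour}, any further vertex $v\notin H$ satisfies $v+c=u_\pm$. This means $v=-u_\mp$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nodal}
Let $Q$ be admissible. If $d=3$, some resolution has a tower. If $d=4$, some resolution has a tilting bundle balanced on all exceptional curves.
\end{proposition}

\begin{proof}
We find a resolution $Y$ and a $\PP^1$-flip $Y\dashrightarrow\widehat Y$ such that $\widehat Y$ has a tower. The flip will be trivial for $d=3$. For $d=4$ its centres will be points and its locus will miss the exceptional curves. Corollary \ref{cor:tower} and Proposition \ref{prop:flip} then finish the proof. We treat $d=3$ before $d=4$.

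\emph{Case 1: $Q$ has opposite vertices.} Apply Proposition \ref{prop:opposite} to a resolution $Y'$ with a tower.

\emph{Case 2: there are no opposite vertices, but $x_1+x_2+x_3=0$.} Any two $x_i$ lie on a common facet. Put $a=(\ell_{x_1},\ell_{x_2},\ell_{x_3})$, and let $m$ be a singular vertex. Each long edge $e$ at $m$ satisfies $a_i(m)+2\langle e,x_i\rangle\geq0$. Up to permutation there are three possibilities.
\begin{itemize}
\item $a(m)=(1,1,1)$. Then all $x_i$ vanish on the long edges. This is impossible, as the long edges span a space of dimension three and the $x_i$ span a plane.
\item $a(m)=(3,0,0)$. Then $x_2,x_3$ lie on the dual facet and $\langle e,x_2+x_3\rangle\leq1$. So either they form a diagonal of the square, or one of them is $w$.
\item $a(m)=(2,1,0)$. No long edge decreases $a_2$ or increases $a_1$, so $d=4$ and the singular edge does both. Hence $x_3$ lies in the square, and $x_2=s-w$ with $s$ in the cone over the square. As $\langle m,x_2\rangle=0$, the point $s$ is a vertex. As $\langle e,s+x_3\rangle\leq1$ for all long edges, $s$ and $x_3$ form a diagonal.
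\end{itemize}
Thus each square contains some $x_i$, and those it contains lie on one diagonal. Choose these diagonals. The divisor $-\sum D_{x_i}$ is positive on the exceptional curves, so we obtain a resolution $Y$, on which $x_1+x_2+x_3=0$ is centred. At a singular vertex each $x_i$ is a combination of the chosen diagonal and $w$, so the exceptional curves have weight zero. Every other invariant curve is an edge of $\Delta$. If it had weight at least two, it would have an end with $a_1\in\{0,3\}$. The cone of $Y$ at that end contains $x_1$, or both $x_2$ and $x_3$, which rules this out. So $x_1$ is equalized.

We apply Lemma \ref{lem:cut} to a polytope for $Y$ close to $\Delta$, with the strips $(\frac12,\frac32)$ and $(\frac32,\frac52)$. Pairing \eqref{eq:critical} with the corresponding vertex $m$ of $\Delta$ gives
\begin{equation}\label{eq:types}
p-q=a_1(m)-1.
\end{equation}
So the types are $(1,1)$ or $(2,2)$ in the first strip and $(2,1)$ in the second. The top face and all centres have dimension at most two, so $\widehat Y$ has a tower. Type $(2,2)$ needs $d=4$. Such a vertex has no horizontal edge, so it is a smooth vertex of $\Delta$. Its descending edges have length one and therefore end at smooth vertices. Hence the locus of the flip misses the exceptional curves.

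\emph{Case 3: no two or three vertices sum to zero.} Take any resolution $Y$ and a centred relation. If it has $d+1$ terms then $Y=\PP^d$. Otherwise $d=4$ and the relation is $x_1+\dots+x_4=0$. We claim that only two vertices lie outside the span $H$ of the $x_i$. Then $Y$ has Picard number two, and hence a tower.

By Lemma \ref{lem:hyperplane} we may assume that $H$ contains an exceptional wall, with square $u_++u_-=x_1+x_2=:s$. The two facets through this square have $w=x_3$ and $w=x_4$. Use coordinates on $M$ dual to the basis $x_1,u_+,x_3,s$. The first of the two singular vertices is $(-1,-1,-1,-2)$. Moving two steps along the long edges at both of them gives the eight points $(\pm1,\pm1,\pm1,0)\in\Delta$. A vertex $v\notin H$ is at least $-1$ on these nine points, so $v=u_\pm-ts$ for an integer $t\geq0$. If $t>0$, then by convexity $Q$ contains $u_\pm-s=-u_\mp$, a contradiction.
\end{proof}

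\section{Tilting Bundles on Smooth Toric Fano Fivefolds}

\noindent Let $X$ be a smooth toric Fano fivefold with polytopes $Q$ and $\Delta$. Fix a centred relation $x_1+\dots+x_k=0$ with $k$ minimal. Let $L$ be the span of the $x_i$, and put $a_i=\ell_{x_i}$ and $S_i=\Delta\cap\{a_i=k\}$. By Lemma \ref{lem:width},
\begin{equation}\label{eq:minimal}
\varphi(u)+\varphi(-u)\geq k\qquad(0\neq u\in N).
\end{equation}
Suppose that vertices $u_1,\dots,u_s\notin L$ have sum $c\in L$. Write $c=\sum c_ix_i$ with $\min c_i=0$. Since $L$ is a union of cones, the $u_j$ do not span a cone. Hence
\begin{equation}\label{eq:lift}
\varphi(c)=\sum c_i\leq s-1,\qquad \sum_j\ell_{u_j}=s-\varphi(c)+\sum_ic_ia_i .
\end{equation}
Every centred relation of a face $S_i$ lifts to such a set of vertices.

\begin{proposition}\label{prop:three}
If $k=3$, then $X$ has a tilting bundle.
\end{proposition}

\begin{proof}
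\emph{Step 1: the top face.} We number the $x_i$ so that $S=S_1$ has a tower separating all special pairs. This is clear if some $S_i$ is $\PP^3$. Otherwise choose, among the centred relations of the three $S_i$, one with the least number $s\leq3$ of terms. Lift it, and renumber so that $c_1=0$. By \eqref{eq:lift}, $S_1$ has width at most $s-\varphi(c)$ with respect to $u_1$. If $s=2$, then $c\neq0$ and the width is one. If $s=3$, then $S_1$ has a centred relation of degree at most three, which has at least three terms. In both cases Lemma \ref{lem:width} and Proposition \ref{prop:threefold}(ii) give the tower.

\emph{Step 2: the modifications.} All $x_i$ are equalized. By \eqref{eq:types} the critical faces have type $(1,1)$ or $(2,2)$ at height one, and $(2,1)$ or $(3,2)$ at height two. Lemma \ref{lem:cut} gives
\[
X\dashrightarrow\widehat X_1\longrightarrow X_{3/2}\dashrightarrow\widehat X_2\longrightarrow X_{5/2}\longrightarrow S .
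\]
The only centres of dimension greater than two are the threefolds of type $(1,1)$, on which $0\leq a_2\leq2$. If $a_2$ were constant on one of them, then $y_1$ and $z_1$ would span $L$. They would be among the $x_i$, contradicting $x_1=z_1-y_1$. So these threefolds have width at most two, and they have tilting bundles by Proposition \ref{prop:threefold}(i). The tower of $S$ extends to a tower of $\widehat X_2$.

\emph{Step 3: how the two flips meet.} An invariant flipped curve of the first flip maps isomorphically onto a curve $C=G\cap\{a_1=\frac32\}$ of $X_{3/2}$. Here $G$ is the face spanned by the two ascending edges at a vertex of type $(2,2)$. We claim that $C$ is not contained in the locus of the second flip, and that the tower of $\widehat X_2$ separates its transform.

If neither ascending edge ends at a vertex of type $(3,2)$, then $C$ misses this locus and the claim is clear. Suppose that one of them ends at such a vertex $m'$. There are no horizontal edges at $m'$, and the section of $G$ at height two has length one. So the other edge of $G$ at $m'$ ascends to $S$. In particular $C$ is not contained in the locus. Its strict transform maps isomorphically to $G\cap\{a_1=\frac52\}$, and from there onto $G\cap S$. The length of the sections of $G$ grows at rate one below height two, and each vertex at height two lowers this rate by at least one. Thus $G\cap S$ is a point or an edge of length one, and it is a point if $G$ has two vertices at height two.

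Up to interchanging $x_2$ and $x_3$, we have $a(m')=(2,1,0)$. The edge leaving $x_3$ at $m'$ cannot ascend, since $x_2$ is equalized. So $x_3=y_3$ in \eqref{eq:critical}, and therefore
\[
z_1+z_2+x_2=y_1+y_2 .
\]
The ascending edges at $m'$ span a unit triangle $G'$. The flipped curve belonging to $m'$ maps isomorphically onto the edge $C'=G'\cap S$, whose wall relation is the one displayed. Hence $C'$ has degree one and normal bundle $\Ocal(-1)^{\oplus2}$ in $S$. Moreover $D_{x_2}\cdot C'=1$ and $D_{x_3}\cdot C'=0$.

Suppose that $m'$ is the only vertex of type $(3,2)$ in $G$. Then the transform of $C$ has two components. Either exactly one of them is contracted by $X_{5/2}\to S$, or they map onto the edges $C'$ and $G\cap S$. These edges are distinct, because the different faces $G$ and $G'$ already share an ascending edge. So they form a special pair.

Suppose instead that $G$ has a second such vertex $m''$. Then the transform has three components, and only the middle one is contracted by $X_{5/2}\to S$. The vertices $m'$ and $m''$ lie on the two descending edges at the vertex $G\cap S$, so $a(m'')=(2,0,1)$. The corresponding curve $C''\subset S$ thus has $D_{x_3}\cdot C''=1$. Hence $C''\neq C'$, and again we have a special pair. This proves the claim.

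\emph{Step 4: the bundle.} Corollary \ref{cor:tower} gives a tilting bundle on $\widehat X_2$ balanced on all invariant curves and on the transforms of all the curves $C$. Proposition \ref{prop:flip} gives one on $X_{3/2}$ balanced on the curves $C$. Proposition \ref{prop:blowup} gives one on $\widehat X_1$ balanced on the invariant flipped curves. A second application of Proposition \ref{prop:flip} gives a tilting bundle on $X$.
\end{proof}

Smooth toric Fano varieties of dimension $n\geq6$ with $k\geq n-1$ are classified in \cite{ABC}, where the corresponding fivefolds are counted by computer. We give a direct argument for what we need.

\begin{proposition}\label{prop:four}
If $k\geq4$, then $X$ has a tower.
\end{proposition}

\begin{proof}
If $k=6$ then $X=\PP^5$. If $k=5$ then $X$ has Picard number two by Lemma \ref{lem:hyperplane}. Let $k=4$.

\emph{Case 1: two vertices $u_1,u_2\notin L$ have sum in $L$.} By \eqref{eq:lift} we may assume that $u_1+u_2=x_1$. By Lemma \ref{lem:extremal}, the vertices $u_i$, $x_1$ and any two of $x_2,x_3,x_4$ span a cone. Suppose that $u_1,x_2,x_3,x_4$ do not span a cone. Then they form a primitive collection with sum $-u_2$, and \eqref{eq:minimal} gives $\varphi(-u_2)=3$. So the primitive relation has degree one. The three vertices on its right-hand side sum to zero with $u_2$, so they are distinct by Lemma \ref{lem:width}. Lemma \ref{lem:extremal} now gives a cone with six generators, which is absurd. The same applies to $u_2$, so the hyperplane $L+\RR u_1$ is a union of cones. By Lemma \ref{lem:hyperplane} there are just two further vertices. The three primitive collections are then disjoint, and $X$ is an iterated projective bundle.

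\emph{Case 2: there are no such vertices.} Then each surface $S_i$ is $\PP^2$, and its centred relation lifts to a triple of vertices. Let $\chi\colon L\cap N\to\ZZ/4$ send each $x_i$ to $1$. By \eqref{eq:minimal} and \eqref{eq:lift},
\begin{equation}\label{eq:chi}
\text{if three vertices outside $L$ have sum $c\in L$, then $\chi(c)\in\{1,2\}$.}
\end{equation}
Among the triples of the four $S_i$, choose $u_1,u_2,u_3$ with $\varphi(c)$ maximal. Let $\widetilde\Delta\supset\Delta$ be defined by the inequalities $a_i\geq0$ and $\ell_{u_j}\geq0$. Its face $\widetilde S_i=\{a_i=4\}$ is a smooth triangle of side $3-\varphi(c)+4c_i$. By maximality and \eqref{eq:lift}, $S_i$ has side at least $3-\varphi(c)$. So $S_i=\widetilde S_i$ whenever $c_i=0$.

We claim that $S_i=\widetilde S_i$ for at least three indices. Only the case $c=x_1+x_2$ needs proof. Put
\[
b=u_1+x_3+x_4=-u_2-u_3 .
\]
We first observe that
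\begin{equation}\label{eq:b}
\varphi(b+u_1)\geq3\quad\text{and}\quad\varphi(b+x_3)\geq3 .
\end{equation}
This is clear if $u_1,x_3,x_4$ span a cone. Otherwise they form a primitive collection, of degree one by \eqref{eq:minimal}, and \eqref{eq:b} follows from Lemma \ref{lem:extremal}. The same holds after permuting the $u_j$.

Assume that $S_1\neq\widetilde S_1$. The three edges leaving $x_1$ at the vertices of $S_4$ point towards the vertices of $\widetilde S_1$, so the shortest has length $\lambda\leq3$. Say that it starts at the cone $\langle x_1,x_2,x_3,u_1,u_2\rangle$. At its other end $m$, the generator $x_1$ is replaced by a vertex $v\notin L$ with
\[
v+x_1=\alpha_1u_1+\alpha_2u_2+\beta x_2+\gamma x_3,\qquad\alpha_1+\alpha_2+\beta+\gamma=2-\lambda .
\]
The triangle $\widetilde\Delta\cap\{a=a(m)\}$ lies in $\Delta$, and $\ell_v=\alpha_1\ell_{u_1}+\alpha_2\ell_{u_2}$ on it. So we may assume that $\alpha_1\geq\alpha_2\geq0$. Also $(\alpha_1,\alpha_2)\neq(1,1)$, since $v+u_3\notin L$.

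If $(\alpha_1,\alpha_2)=(1,0)$, then $\chi(v+u_2+u_3)=2-\lambda$, so $\lambda=1$ by \eqref{eq:chi}. If $\alpha_1\geq2$, consider the edge leaving $u_1$ at $m$. It lowers $a_4$ at rate $\alpha_1$, so it cannot end on the facet $x_4$. Thus $4-\lambda-\alpha_1\geq1$, and again $\lambda=1$.

Now $\beta\geq-1$, because $a_1\geq0$ on the edge leaving $x_2$ at $m$. Also $\gamma\geq0$, because $\ell_v=4\gamma+1$ at the vertex of $S_3$ with cone $\langle x_1,x_2,x_4,u_1,u_2\rangle$. This leaves $v\in\{u_1-x_1,\ b+u_1,\ b+x_3\}$, and \eqref{eq:b} gives $v=u_1-x_1$.

If also $S_2\neq\widetilde S_2$, then in the same way some $v'=u_j-x_2$ is a vertex. For $j=1$ we get $v+v'=b+u_1$, contradicting \eqref{eq:b}. For $j\neq1$, the vertices $v$, $v'$ and the remaining $u_l$ sum to zero, contradicting $k=4$. This proves the claim.

After renumbering, $S_i=\widetilde S_i$ for $i=2,3,4$, so $\Delta$ and $\widetilde\Delta$ have the same facet $x_1$. By Lemma \ref{lem:neighbour}, every vertex other than the $x_i$ and $u_j$ has the form $u_j-x_1$. There is at most one of these, since two would give a triple with sum $c-2x_1$, contradicting \eqref{eq:chi}. If there is none, $X$ has Picard number two. If there is one, Lemma \ref{lem:extremal} shows that $X$ is the blowup of a smooth toric variety of Picard number two along an invariant subvariety. The base and the centre both have towers, and hence so does $X$.
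\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
In dimension at most four, apply Corollary \ref{cor:tower} and Proposition \ref{prop:nodal}. Let $X$ be a fivefold. For $k\geq3$, apply Propositions \ref{prop:three} and \ref{prop:four}, together with Corollary \ref{cor:tower}.

For $k=2$, Proposition \ref{prop:opposite} gives an admissible polytope $Q'$ of dimension four. By Proposition \ref{prop:nodal}, some resolution $Y'$ of $Q'$ has a tilting bundle balanced on its exceptional curves. Consider the corresponding diagram
\[
X\dashrightarrow\widehat Y\longrightarrow\overline Y\longrightarrow Y' .
\]
The centres of the blowups are smooth toric Fano threefolds, so they have tilting bundles. The invariant flipped curves map isomorphically onto exceptional curves of $Y'$. Hence Proposition \ref{prop:blowup} gives a tilting bundle on $\widehat Y$ which is balanced on them. The centres of the flip are projective lines, and Proposition \ref{prop:flip} gives a tilting bundle on $X$.
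\end{proof}

\begin{thebibliography}{ORSW}

\bibitem[And]{And} R.~Anderson, \emph{Exceptional collections for toric Fano fivefolds}, arXiv:2512.11801.

\bibitem[ABC+]{ABC} C.~Araujo, R.~Beheshti, A.-M.~Castravet, K.~Jabbusch, S.~Makarova, E.~Mazzon and N.~Viswanathan, \emph{The minimal projective bundle dimension and toric $2$-Fano manifolds}, with an appendix by W.~Reynolds, arXiv:2301.00883.

\bibitem[Bak]{Bak} P.~Bakhtary, \emph{Tilting bundles on blowups along smooth centers}, arXiv:2612.43269.

\bibitem[Bat]{Bat} V.~Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. 43 (1991).

\bibitem[Bei]{Bei} A.~Be\u\i linson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[BFR]{BFR} P.~Belmans, L.~Fu and T.~Raedschelders, \emph{Derived categories of flips and cubic hypersurfaces}, arXiv:2002.04940.

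\bibitem[BO]{BO} A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[Cas1]{Cas1} C.~Casagrande, \emph{Contractible classes in toric varieties}, Math. Z. 243 (2003).

\bibitem[Cas2]{Cas2} C.~Casagrande, \emph{Toric Fano varieties and birational morphisms}, Int. Math. Res. Not. (2003).

\bibitem[CFH]{CFH} Y.~Chen, B.~Fu and J.-M.~Hwang, \emph{Minimal rational curves on complete toric manifolds and applications}, Proc. Edinb. Math. Soc. 57 (2014).

\bibitem[CDM]{CDM} L.~Costa, S.~Di Rocco and R.~M.~Mir\'o-Roig, \emph{Derived category of fibrations}, Math. Res. Lett. 18 (2011).

\bibitem[Efi]{Efi} A.~Efimov, \emph{Maximal lengths of exceptional collections of line bundles}, J. Lond. Math. Soc. 90 (2014).

\bibitem[HP]{HP} L.~Hille and M.~Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014).

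\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{Derived categories of toric varieties}, Michigan Math. J. 54 (2006).

\bibitem[Kin]{King} A.~King, \emph{Tilting bundles on some rational surfaces}, preprint, 1997.

\bibitem[Kle]{Kle} P.~Kleinschmidt, \emph{A classification of toric varieties with few generators}, Aequationes Math. 35 (1988).

\bibitem[KN]{KN} M.~Kreuzer and B.~Nill, \emph{Classification of toric Fano $5$-folds}, Adv. Geom. 9 (2009).

\bibitem[LVY]{LVY} Q.~Liu, J.~Vit\'oria and D.~Yang, \emph{Glueing silting objects}, arXiv:1206.4882.

\bibitem[ORSW]{ORSW} G.~Occhetta, E.~Romano, L.~Sol\'a Conde and J.~Wi\'sniewski, \emph{Small bandwidth $\mathbb{C}^*$-actions and birational geometry}, arXiv:1911.12129.

\bibitem[Orl]{Orl} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).

\bibitem[PN]{PN} N.~Prabhu-Naik, \emph{Tilting bundles on toric Fano fourfolds}, J. Algebra 471 (2017); arXiv:1501.05871.

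\bibitem[Rei]{Reid} M.~Reid, \emph{Decomposition of toric morphisms}, in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983.

\bibitem[Tha]{Tha} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).

\bibitem[Ueh]{Ueh} H.~Uehara, \emph{Exceptional collections on toric Fano threefolds and birational geometry}, Internat. J. Math. 25 (2014).

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).

\end{thebibliography}
\end{document}
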